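\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[A short proof of sharp Adams type inequalities]{A short proof of the sharp Adams type inequalities in $W^{m,\frac{n}{m}}(\R^{n})$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Adams type inequalities, Moser-Trudinger type inequalities, Bessel kernel, truncation.}

\begin{abstract}
We give a short proof of the theorem of Lam and Lu on the sharp Adams type
inequality in $W^{m,\frac nm}(\R^n)$ for odd $m<n$. One convolution identity
and one truncation reduce it to Adams' inequality on a set of measure at most
$2$. We also prove that inequality, using only the inequalities of H\"older,
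Young and Chebyshev, so the paper is self-contained. The same reduction gives
the theorem of Ruf and Sani for even $m$, and the inequality with the standard
Sobolev norm for every $m<n$.
\end{abstract}
\maketitle

\section{Introduction}

Let $1\le m<n$ be integers. Throughout the paper
\[
p=\frac nm,\qquad q=\frac n{n-m},\qquad\text{so that}\quad\frac1p+\frac1q=1.
\]
Functions in $W^{m,p}$ can be unbounded, but they are exponentially
integrable. For $m=1$ this goes back to Yudovich, Pohozaev and Trudinger
\cite{Tr}, and the best exponent on bounded domains is due to Moser \cite{Mo}.
Adams \cite{A} found it for all $m$. Write $\nabla^mu=\Delta^{m/2}u$ for even
$m$ and $\nabla^mu=\nabla\Delta^{(m-1)/2}u$ for odd $m$, and let $\sigma_n$ be
the volume of the unit ball. Under the constraint $\|\nabla^mu\|_p\le1$, the
best exponent is
\[
\beta_0=\beta(n,m)=\frac1{\sigma_n\gamma^{q}},\qquad
\gamma=\begin{cases}
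\dfrac{\Gamma(\frac{n-m+1}2)}{\pi^{n/2}2^m\Gamma(\frac{m+1}2)}&\text{for $m$ odd},\\[3ex]
\dfrac{\Gamma(\frac{n-m}2)}{\pi^{n/2}2^m\Gamma(\frac m2)}&\text{for $m$ even}.
\end{cases}
\]
Adams derived this from the following estimate \cite[Theorem 2]{A} for the
Riesz kernel, which we normalize as
\[
K(x)=(\sigma_n|x|^n)^{-1/q}=\beta_0^{1/q}\gamma\,|x|^{m-n}.
\]

\begin{theoremA}
There is a constant $C_0=C_0(n,m)$ such that, if $\Omega\subset\R^n$ has
finite measure, $h\ge0$ vanishes outside $\Omega$ and $\|h\|_p\le1$, then
\[
\int_\Omega\exp\big((K*h)^q\big)\,dx\le C_0|\Omega|.
\]
\end{theoremA}

On all of $\R^n$ the constraint must involve lower order terms, and the
exponential is replaced by
\[
\phi(t)=e^t-\sum_{i=0}^{\lceil p\rceil-2}\frac{t^i}{i!}.
\]
Sharp inequalities of this kind were proved by Ruf \cite{R} and Li and Ruf
\cite{LR} for $m=1$, and by Ruf and Sani \cite{RS} for even $m$. Lam and Lu
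\cite{LL1} settled the odd case. Their main theorem is the case $\tau=1$ of the
following statement, and our purpose is to prove it simply.

\begin{theorem}\label{odd}
Let $m=2k+1<n$, $k\ge0$, and let $\tau>0$. Put
\[
\|u\|^p=\|\nabla(-\Delta+\tau I)^ku\|_p^p+\tau\|(-\Delta+\tau I)^ku\|_p^p .
\]
Then
\begin{equation}\label{main}
\sup_{u\in W^{m,p}(\R^n),\ \|u\|\le1}\ \int_{\R^n}\phi\big(\beta_0|u|^q\big)\,dx<\infty .
\end{equation}
For every $\beta>\beta_0$ the corresponding supremum is infinite.
\end{theorem}

A few more lines give two companion results.

\begin{theorem}\label{even}
Let $m=2k<n$ and $\tau>0$. Both conclusions of Theorem \ref{odd} hold for
$\|u\|=\|(-\Delta+\tau I)^ku\|_p$.
\end{theorem}

\begin{theorem}\label{std}
Let $1\le m<n$, $a_0=1$, $a_1,\dots,a_{m-1}\ge0$ and $a_m>0$. Both conclusions
of Theorem \ref{odd} hold for
$\|u\|^p=\sum_{i=0}^ma_{m-i}\|\nabla^iu\|_p^p$.
\end{theorem}

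Theorem \ref{even} with $\tau=1$ is the result of \cite{RS}. The inequality in
Theorem \ref{std} is due, in this generality, to Fontana and Morpurgo
\cite[Theorem 3]{FM1}. For $n=2m$ the three statements contain Theorems 1.2,
1.3 and 1.4 of \cite{LL1}. Thus the statements are known, and the contribution
of this paper is the proof.

We recall the earlier methods. The proofs in \cite{RS,LL1} pass to radial
functions by an iterated comparison principle. They then correct the boundary
values on a large ball by polynomials and apply Tarsi's inequality for Navier
boundary conditions \cite{Ta}. In \cite{LL2}, Lam and Lu introduced a much
shorter argument, which subtracts a constant from $u$ on a level set of $u$.
It applies to $m=1$ and, with \cite{Ta}, to $m=2$.

Potentials give a route to higher orders. Adams \cite[Theorem 3]{A} for $m=2$,
and Lam and Lu \cite{LL2} in general, treated the norm
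$\|(I-\Delta)^{m/2}u\|_p$. They did so by repeating the proof of Theorem A,
through O'Neil's lemma \cite{ON} and the Adams--Garsia lemma, for the Bessel
kernel. For odd $m$ and $p\ne2$ this is not the norm of Theorem \ref{odd}.
Fontana and Morpurgo extended both lemmas to general kernels with good decay
\cite{FM2}, and treated the Riesz kernel itself by a series of decompositions
of the density and of the potential \cite{FM1}. For refinements based on
rearrangement estimates, see Masmoudi and Sani \cite{MS} and Nguyen \cite{N}.

Our proof of Theorem \ref{odd} has two steps. Let $f=(-\Delta+\tau I)^ku$, and
let $G$ be the kernel of $(-\Delta+\tau I)^{-k-1}$. First,
\[
u=\tau G*f-\nabla G*\nabla f,
\]
where $G\in L^q$, and $|\nabla G|$ is integrable and at most
$\gamma|x|^{m-n}$. Second, we subtract a constant from the \emph{density}
$|\nabla f|$, rather than from $u$, so that what is left lives on a set of
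measure at most $1$. The density is only required to lie in $L^p$, so no
boundary conditions arise and the order $m$ plays no role. Theorem A then
applies as it stands. We need no symmetrization, comparison principle, radial
lemma or Navier problem, nor the comparison of norms in \cite[Lemma 2.3]{LL1}.
We also give a short proof of Theorem A which quotes neither O'Neil's lemma nor
the Adams--Garsia lemma.

Several ideas are borrowed. The truncation is modeled on the truncation of $u$
in \cite{LL2}; see \cite{MQ} for a recent use of $(u-u^*(r))_+$ to pass from
small volumes to a whole manifold. Treating separately the set where $|u|$ is
small, and absorbing a bounded error into the unused part of the norm, are
standard; see \cite{R,LL2} and \cite[Lemmas 9 and 10]{FM1}. The closest earlier
result to our Proposition \ref{trunc} is \cite[Theorem 1]{FM2} combined with
those two lemmas. In the proof of Theorem A, splitting both factors of a
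convolution is O'Neil's idea, and the final estimate of sublevel sets follows
the idea of Garsia used in \cite[Lemma 1]{A}. The heat kernel formula for $G$
is classical \cite[Chapter V]{St}, and the test functions are a variant of
those of Moser and Adams.

The paper is arranged as follows. Section 2 contains the kernel estimate and
the test functions. In Section 3 we prove Theorem A; a reader who accepts
Adams' theorem can skip it. Section 4 contains the truncation argument.
Theorems \ref{even} and \ref{std} are proved in Section 5, and Theorem
\ref{odd}, independently of them, in Section 6.

\section{Preliminaries}

We write $B_r$ for the ball of radius $r$ about the origin, and $c,C$ for
positive constants that may change from line to line. For measurable $g\ge0$
and $r>0$ let $g^*(r)=\inf\{\lambda\ge0:|\{g>\lambda\}|\le r\}$. The functions
$g$ and $g^*$ have the same distribution. If $g\in L^p(\R^n)$, then continuity
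of measure gives
\begin{equation}\label{level}
|\{g>g^*(r)\}|\le r\le|\{g\ge g^*(r)\}|.
\end{equation}

Let $H_t(x)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$, so that
$\widehat{H_t}(\xi)=e^{-t|\xi|^2}$. Let $j=\lceil m/2\rceil$, let $w(t)$ be
either $e^{-\tau t}$ or $\chi_{(0,1)}(t)$, and define
\[
G=\frac1{\Gamma(j)}\int_0^\infty w(t)\,t^{j-1}H_t\,dt,\qquad
J=\begin{cases}\beta_0^{1/q}\,|\nabla G|&\text{for $m$ odd},\\
\beta_0^{1/q}\,G&\text{for $m$ even}.\end{cases}
\]
For $w=e^{-\tau t}$ we have $\widehat G(\xi)=(|\xi|^2+\tau)^{-j}$. The other
weight is needed only for Theorem \ref{std}.

\begin{lemma}\label{kernel}
We have $G\in W^{1,1}(\R^n)$ and $0\le J\le K$. If $m$ is odd, then also
$G\in L^q(\R^n)$.
\end{lemma}

\begin{proof}
By scaling, $\|H_t\|_1=1$, $\|\nabla H_t\|_1=Ct^{-1/2}$ and
$\|H_t\|_q=Ct^{-m/2}$. Since $j\ge1$, and $j-1-\frac m2=-\frac12$ for odd $m$,
the integrability claims follow from Minkowski's inequality. Next we use
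$w\le1$, $|\nabla H_t|=\frac{|x|}{2t}H_t$ and
\[
\int_0^\infty t^{-a-1}e^{-|x|^2/4t}\,dt=\Gamma(a)\Big(\frac2{|x|}\Big)^{2a},\qquad a>0 .
\]
For odd $m$ the choice $a=\frac{n-m+1}2$ gives
\[
|\nabla G(x)|\le\frac{|x|}2\cdot\frac{\Gamma(a)}{(4\pi)^{n/2}\Gamma(j)}
\Big(\frac2{|x|}\Big)^{n-m+1}=\gamma|x|^{m-n}.
\]
For even $m$ the choice $a=\frac{n-m}2$ gives $G(x)\le\gamma|x|^{m-n}$.
\end{proof}

The next lemma gives the sharpness in all three theorems.

\begin{lemma}\label{sharp}
Let $\|\cdot\|$ be a seminorm on $W^{m,p}(\R^n)$ such that
\begin{equation}\label{top}
\|u\|\le\|\nabla^mu\|_p+C\|u\|_{W^{m-1,p}} .
\end{equation}
If $\beta>\beta_0$, then
$\sup_{\|u\|\le1}\int_{\R^n}\phi(\beta|u|^q)\,dx=\infty$.
\end{lemma}

\begin{proof}
From $\Delta\log|x|=(n-2)|x|^{-2}$ and
$\Delta|x|^{-a}=-a(n-2-a)|x|^{-a-2}$ we get, for $1\le k<n/2$ and $x\neq0$,
\[
\Delta^k\log|x|=(-1)^{k-1}\frac{2^{2k-1}\Gamma(k)\Gamma(n/2)}{\Gamma(n/2-k)}\,|x|^{-2k}.
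\]
Take one more gradient if $m$ is odd, and recall that
$n\sigma_n=2\pi^{n/2}/\Gamma(n/2)$. In all cases, including $m=1$, we find
\[
\big|\nabla^m\log|x|\big|=d\,|x|^{-m},\qquad d=(n\sigma_n\gamma)^{-1}.
\]

Fix $\eta\in C_0^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ on $B_1$. The
function $\ell(x)=(1-\eta(2x))\log|x|$ is smooth on $\R^n$. For small
$\varepsilon>0$ put
\[
\Lambda=\log(1/\varepsilon),\qquad
u_\varepsilon(x)=\eta(x)\big(\Lambda-\ell(x/\varepsilon)\big).
\]
Outside $B_\varepsilon$ we have $u_\varepsilon=-\eta\log|x|$. On
$B_\varepsilon$ we have $\Lambda\le u_\varepsilon\le\Lambda+C$, and the
derivatives of order $i\ge1$ are $O(\varepsilon^{-i})$. Since $mp=n$, it
follows that $\|u_\varepsilon\|_{W^{m-1,p}}\le C$ and
$\|\nabla^mu_\varepsilon\|_p^p\le n\sigma_nd^p\Lambda+C$. Hence
\[
\|u_\varepsilon\|\le\rho_\varepsilon:=(n\sigma_nd^p\Lambda)^{1/p}+C,
\qquad
\rho_\varepsilon^q=(1+o(1))\frac{\beta_0}n\Lambda^{q-1}
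\]
as $\varepsilon\to0$. Therefore
\[
\int_{B_\varepsilon}\phi\big(\beta|u_\varepsilon/\rho_\varepsilon|^q\big)\,dx
\ge\sigma_ne^{-n\Lambda}\,\phi\Big((1+o(1))\frac\beta{\beta_0}\,n\Lambda\Big)\to\infty .
\qedhere
\]
\end{proof}

\section{An elementary proof of Theorem A}

Constants in this section depend only on $p$. The dilation
$h\mapsto r^mh(r\,\cdot)$ preserves $\|h\|_p$ and turns $K*h$ into
$(K*h)(r\,\cdot)$, so we may assume that $|\Omega|=1$. For $t\ge0$ put
\[
U(t)=\big(\chi_\Omega\cdot(K*h)\big)^*(e^{-t}),\qquad D(t)=t-U(t)^q .
\]
The integral to be bounded equals $\int_0^\infty e^{-D(t)}dt$.

\begin{lemma}\label{two}
For each $s\ge0$ there is $\delta\in[0,1]$ such that, for all $t\ge s$,
\[
U(t)\le(1-\delta)^{1/p}(s+1)^{1/q}+3p\,\delta^{1/p}(t-s+1)^{1/q}.
\]
\end{lemma}

\begin{proof}
Split $K$ into a near part $N_t=K\chi_{\{\sigma_n|x|^n<e^{-t}\}}$ and a far
part $F_t=K-N_t$. In the variable $r=\sigma_n|x|^n$ we have $K^q=1/r$, and
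$K^q\le e^s$ where $r\ge e^{-s}$. Thus $\|N_t\|_1=pe^{-t/p}$, and for every $x$
and every set $S$ of measure $e^{-s}$,
\begin{equation}\label{far}
\int_SF_t(x-y)^q\,dy\le\int_{e^{-t}}^{e^{-s}}\frac{dr}r+e^s|S|=t-s+1 .
\end{equation}
In the same way $\int_\Omega F_s(x-y)^q\,dy\le s+1$.

Let $\lambda=h^*(e^{-s})$. By \eqref{level} there is a set $S$ of measure
$e^{-s}$ with $\{h>\lambda\}\subset S\subset\{h\ge\lambda\}$. Put
$h_2=h\chi_S$, $h_1=h-h_2$ and $\delta=\|h_2\|_p^p$. Then
$\|h_1\|_p^p\le1-\delta$ and $h_1\le\lambda\le(\delta e^s)^{1/p}$. The function
$K*h$ is the sum of four terms, which by the inequalities of H\"older and
Young satisfy
\begin{align*}
F_s*h_1&\le(1-\delta)^{1/p}(s+1)^{1/q}, & N_s*h_1&\le p\,\delta^{1/p},\\
F_t*h_2&\le\delta^{1/p}(t-s+1)^{1/q}, & \|N_t*h_2\|_p&\le p\,\delta^{1/p}e^{-t/p}.
\end{align*}
By Chebyshev's inequality, $N_t*h_2\le p\,\delta^{1/p}$ outside a set of
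measure at most $e^{-t}$. Add the four bounds and use $1+2p\le3p$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $0<s\le t$. By Lemma \ref{two} and H\"older's inequality for two terms,
every $\mu>0$ satisfies
\[
U(t)^q\le(1-\delta+\mu\delta)^{q-1}\big[s+1+(3p)^q\mu^{1-q}(t-s+1)\big].
\]
We use this twice: at the point $t=s$ with $\mu=\frac12$, and at a general $t$
with $\mu^{q-1}=2(3p)^q$. By the mean value theorem the first factor is at most
$1-c\delta$ in the first case and $1+C\delta$ in the second. So
$U(s)^q\le(1-c\delta)(s+C)$ and $U(t)^q\le(1+C\delta)(s+t+3)/2$, which give
\begin{equation}\label{pair}
c\,\delta s\le D(s)+C,\qquad \frac{t-s}2\le D(t)+C\delta t+C .
\end{equation}
In particular $D\ge-C$.

Let $M\ge1$ and suppose that $D(s)\le M$ and $D(t)\le M$. Multiply the second
inequality in \eqref{pair} by $s/t$ and insert the first. This yields
\[
\min(s,t-s)\le\frac{2s(t-s)}t\le C_1M
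\]
with $C_1=C_1(p)$. So the part of $\{D\le M\}$ lying in $(C_1M,\infty)$ has
diameter at most $C_1M$, and $|\{D\le M\}|\le2C_1M$. Consequently
\[
\int_0^\infty e^{-D(t)}\,dt\le2C_1\Big(e^C+\sum_{M=2}^\infty Me^{1-M}\Big).
\qedhere
\]
\end{proof}

\section{A truncation principle}

The passage from finite measure to $\R^n$ is contained in the following
proposition.

\begin{proposition}\label{trunc}
Let $L>0$, $0\le J\le K$ and $\|J\|_1\le L$. Let $g\ge0$ be a function and
$b\ge0$ a number with $\|g\|_p^p+b^p\le1$. If
\[
|v|\le J*g+Lb\quad\text{a.e.}\qquad\text{and}\qquad\|v\|_p\le L,
\]
then
\[
\int_{\R^n}\phi(|v|^q)\,dx\le2C_0e^{2L^q}+e^{L^q}.
\]
\end{proposition}

\begin{proof}
Let $\lambda=g^*(1)$ and $a=\|(g-\lambda)_+\|_p$. Write $(g-\lambda)_+=ah$,
with $h=0$ if $a=0$, so that $\|h\|_p\le1$. On the set $\{g\ge\lambda\}$, which
has measure at least $1$ by \eqref{level}, we have
$g^p\ge(g-\lambda)^p+\lambda^p$. Hence
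\[
a^p+\lambda^p+b^p\le\|g\|_p^p+b^p\le1 .
\]
Since $g\le ah+\lambda$, H\"older's inequality for three terms gives
\[
|v|\le a\,(K*h)+\lambda L+bL\le\big((K*h)^q+2L^q\big)^{1/q}\quad\text{a.e.}
\]
The set $\Omega=\{g>\lambda\}\cup\{|v|>L\}$ has measure at most $2$, by
\eqref{level} and Chebyshev's inequality, and $h$ vanishes outside it. By
Theorem A,
\[
\int_\Omega\phi(|v|^q)\,dx\le\int_\Omega e^{|v|^q}dx\le2C_0e^{2L^q}.
\]
Outside $\Omega$ we have $|v|\le L$. Each power $|v|^{qi}$ in the series of
$\phi(|v|^q)$ has $qi\ge q(p-1)=p$, so there
$\phi(|v|^q)\le\phi(L^q)\,|v|^p/L^p$. The integral of this is at most
$e^{L^q}$.
\end{proof}

In the next two sections we apply the proposition to $v=\beta_0^{1/q}u$, with
$J$ as in Lemma \ref{kernel}. Each convolution identity used there is checked
on Schwartz functions by the Fourier transform. It extends to $W^{m,p}(\R^n)$
by density, since the kernels are integrable and so both sides are continuous
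from $W^{m,p}$ to $L^p$. For a vector field $X$ we write
$\nabla G*X=\sum_i\partial_iG*X_i$, so that $|\nabla G*X|\le|\nabla G|*|X|$.

\section{Proofs of Theorems \ref{even} and \ref{std}}

Both norms satisfy \eqref{top}, so the sharpness follows from Lemma
\ref{sharp}. To prove \eqref{main}, let $\|u\|\le1$.

\begin{proof}[Proof of Theorem \ref{even}]
Take $w=e^{-\tau t}$ and $f=(-\Delta+\tau I)^ku$. Then $u=G*f$, and Proposition
\ref{trunc} applies with $g=|f|$, $b=0$ and $L=\|J\|_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{std}]
Take $w=\chi_{(0,1)}$. Then
\[
|\xi|^{2j}\widehat G(\xi)=\frac1{\Gamma(j)}\int_0^{|\xi|^2}r^{j-1}e^{-r}dr=1-\widehat\psi(\xi),
\qquad\widehat\psi(\xi)=e^{-|\xi|^2}\sum_{i=0}^{j-1}\frac{|\xi|^{2i}}{i!},
\]
and $\psi$ is a Schwartz function. So $u-\psi*u$ equals $(-1)^jG*\nabla^mu$ for
even $m$ and $(-1)^j\nabla G*\nabla^mu$ for odd $m$. In both cases
\[
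|v|\le J*|\nabla^mu|+\beta_0^{1/q}\|\psi\|_q\|u\|_p .
\]
Since $\|u\|_p\le a_m^{-1/p}$, Proposition \ref{trunc} applies with
$g=|\nabla^mu|$, $b=a_m^{1/p}\|u\|_p$ and a constant $L=L(n,m,a_m)$.
\end{proof}

\section{Proof of Theorem \ref{odd}}

\begin{proof}
Let $\|u\|\le1$, and set
\[
f=(-\Delta+\tau I)^ku,\qquad g=|\nabla f|,\qquad b=\tau^{1/p}\|f\|_p .
\]
Then $\|g\|_p^p+b^p\le1$. Take $w=e^{-\tau t}$. Here $j=k+1$, so $G$ is the
kernel of $(-\Delta+\tau I)^{-k-1}$, and
\[
u=G*(\tau f-\Delta f)=\tau G*f-\nabla G*\nabla f .
\]
Note that $\tau\|f\|_p=\tau^{1/q}b$. By the inequalities of H\"older and Young,
$v=\beta_0^{1/q}u$ satisfies
\[
|v|\le J*g+(\beta_0\tau)^{1/q}\|G\|_q\,b,\qquad
\|v\|_p\le\|J\|_1+(\beta_0\tau)^{1/q}\|G\|_1 .
\]
By Lemma \ref{kernel}, Proposition \ref{trunc} applies with
\[
L=\|J\|_1+(\beta_0\tau)^{1/q}\big(\|G\|_1+\|G\|_q\big),
\]
which depends only on $n$, $m$ and $\tau$. This proves \eqref{main}.

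Finally, $\nabla(-\Delta+\tau I)^ku$ differs from $(-1)^k\nabla^mu$ only by
derivatives of order less than $m$. Hence \eqref{top} holds, and Lemma
\ref{sharp} shows that $\beta_0$ cannot be increased.
\end{proof}

\end{document}
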